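# Cluster heights of lonely branching random walks: ½ log t on the line, (3/2) log log t in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birkner and Sun proved that lonely branching random walks die out locally when the symmetrised motion is recurrent. They conjectured that in one dimension the surviving clusters have height of order $\log t$. We find the exact first-order asymptotics of the cluster height and of the extinction rate in dimensions one and two. The height is asymptotically deterministic: $\frac12\log t$ on $\mathbb Z$ and $\frac32\log\log t$ on $\mathbb Z^2$. The planar constant is not the one given by the Poisson ansatz. We also prove local extinction for every nonzero Lipschitz branching rate, and we exclude shift-invariant equilibria of infinite intensity for bounded rates.

## 1. Introduction

Particles on $\mathbb Z^d$ perform independent rate-one random walks with an irreducible jump kernel $p$. At a site holding $k$ particles, one particle is added at rate $b(k)/2$ and one is removed at rate $b(k)/2$. Throughout, $b:\mathbb N_0\to[0,\infty)$ is Lipschitz, $b(0)=0$ and $b\not\equiv0$. The *lonely* branching random walk is the case where $b$ is supported on $\{1\}$.

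Let $\eta_t(x)$ be the number of particles at $x$ at time $t$, let $p_t$ be the law of the walk at time $t$, and put
$$G(t)=\int_0^t\sum_xp_s(x)^2\,ds .$$
The symmetrised walk is recurrent exactly when $G(\infty)=\infty$.

### Previous results

For linear $b$, families evolve independently. Local extinction in the recurrent case is then classical [K], and sharp local limit theorems are available; see [BCL] for recent planar results.

Birkner [B] studied general $b$. He showed that nontrivial equilibria exist in the transient case and conjectured extinction in low dimensions. The best previous result I know of is that of Birkner and Sun [BS2]: if $G(\infty)=\infty$, $b(1)>0$ and the initial intensity is bounded, then $\mathbb P(\eta_t(0)>0)\to0$. Their proof is by contradiction and gives no rate. They left three problems open.

1. Does the population at the origin grow like $\log t$ under the Palm law in $d=1$?
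2. Does extinction hold when $b$ is supported on $\{j\}$ with $j\ge2$?
3. Can there be equilibria of infinite intensity? For independent branching, see [BCG].

The first conjecture comes from a caricature of the Palm process studied in [BS1]. There, a Poisson ansatz gives the heights $\frac12\log t$ in $d=1$ and $\log\log t$ in $d=2$.

### New results

**Theorem 1.** *Let $b$ have finite support, and suppose that either*

- *(I) $d=1$, $p$ has finite variance, and $H(t)=\frac12\log t$; or*
- *(II) $d=2$, $p$ has mean zero and an exponential moment, and $H(t)=\frac32\log\log t$.*

*Let the $\eta_0(x)$ be identically distributed with mean $\theta\in(0,\infty)$, with arbitrary dependence. Then, as $t\to\infty$,*
$$\mathbb P(\eta_t(0)>0)\sim\frac{\theta}{H(t)},\qquad \mathbb E\Big[\Big|\frac{\eta_t(0)}{H(t)}-1\Big|\ \Big|\ \eta_t(0)>0\Big]\to0 .$$
*In particular, $\eta_t(0)/H(t)\to1$ in probability under the Palm law $\theta^{-1}\eta_t(0)\,d\mathbb P$.*

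**Theorem 2.** *If $G(\infty)=\infty$ and $\sup_x\mathbb E\eta_0(x)<\infty$, then $\mathbb P(\eta_t(0)>0)\to0$ for every $b$. For a Poisson initial law of constant intensity, this probability is $O(1/\log G(t))$.*

**Theorem 3.** *If $G(\infty)=\infty$ and $b$ is bounded, the empty state is the only shift-invariant equilibrium, whether the intensity is finite or infinite.*

These theorems settle the first two problems, and the third for shift-invariant laws and bounded $b$.

### Why 3/2

This paragraph is only motivation. In the plane, put $\ell=\log\log t$. The variance $v(\ell,u)$ that branching produces from density $u$ approximately solves
$$\partial_\ell v=v\,\big(1+\tfrac12\partial_u^2v\big).$$
After a change of variables, this is the equation found by Dunlap and Gu [DGu] for the weakly forced planar stochastic heat equation; see also [DGr]. One expects $v\approx u(H-u)$ below the cluster height $H$, and the Poisson value $v\approx e^{\ell-u}$ above it. The equation formally conserves $\int u(\log v-\ell)\,du$. This forces $\int_0^Hu(u-\ell)\,du\approx0$, so $H\approx\frac32\ell$.

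Section 5 proves a comparison principle between the particle system and this equation, and applies it to travelling fronts.

## 2. Tools

Write $P_t\eta=p_t*\eta$, $\pi(t)=\max_xp_t(x)$ and $\eta^y=\eta(y+\cdot)$. We use the standard facts that $\pi$ and $G'$ are nonincreasing, $\pi(t)\le Ct^{-d/2}$, and $\|p_t(\cdot+x)-p_t\|_1\le C|x|t^{-1/2}$.

The state space consists of the configurations with $P_t\eta(x)<\infty$ for all $t,x$. On it, the process is the monotone limit of finite systems [B, BS2]. We do generator computations for finite systems and pass to this limit.

Given a *target* $(t,x)$, define for $s\le t$
$$M_s=P_{t-s}\eta_s(x),\qquad K(s,z)=p_{t-s}(x-z)^2,\qquad Q_s=\int_0^s\sum_zK(s',z)\,b(\eta_{s'}(z))\,ds' .$$
Then $M$ is a martingale, and $Q$ is the part of its bracket due to branching. The central quantity is
$$V_t(\eta)=\mathbb E_\eta Q_t\quad\text{for the target }(t,0).$$
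For bounded $b$ we have $Q_t\le\|b\|_\infty G(t)$.

**Coupling.** Couple two copies $\eta,\zeta$ so that matched particles jump together. Let branching be simultaneous where the counts agree and independent elsewhere. Branching then gives $(\eta(x)-\zeta(x))_+$ zero drift, so
$$\mathbb E(\eta_t(x)-\zeta_t(x))_+\le P_t\,\mathbb E(\eta_0-\zeta_0)_+(x).\tag{1}$$
In particular, the process is monotone.

**Comparison with free walks.** Let $\mathbb E^0$ and the semigroup $S^0$ refer to the system without branching. Put $D_xF(\eta)=F(\eta+\delta_x)-F(\eta)$. The branching generator is $\frac12\sum_xb(\eta(x))D_x^2F(\eta-\delta_x)$, and
$$D_x^2S_t^0F=\sum_{y,z}p_t(y-x)p_t(z-x)\,S_t^0D_yD_zF .$$
Duhamel's formula therefore gives, for $\phi:\mathbb N_0\to\mathbb R$ with second difference $\Delta^2\phi$,
$$|\mathbb E_\eta\phi(\eta_t(0))-\mathbb E^0_\eta\phi(\eta_t(0))|\le\tfrac12\|\Delta^2\phi\|_\infty V_t(\eta).\tag{2}$$
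Applied to the square of a linear functional, it gives
$$\mathbb E_\eta Q_s\le\mathbb E_\eta(M_s-M_0)^2\le\mathbb E_\eta Q_s+\pi(t-s)M_0 .\tag{3}$$

Fix $j$ with $b(j)>0$. Under $\mathbb E_\eta^0$, the variable $\eta_t(0)$ is a sum of independent indicators with total mean $m=P_t\eta(0)$, each of mean at most $\pi=\pi(t)<1$. The probability that this sum equals $j$ is at least the left side of (4). So (2) with $\phi=\mathbf 1_{\{j\}}$ yields
$$\frac{(m-j\pi)_+^j}{j!}\,e^{-m/(1-\pi)}\le\frac{\mathbb E_\eta b(\eta_t(0))}{b(j)}+V_t(\eta).\tag{4}$$

**Exponential martingales.** Let $g_s(z)=\mu p_{t-s}(x-z)>-1$. Then
$$\prod_z(1+g_s(z))^{\eta_s(z)}\exp\Big(-\int_0^s\sum_z\frac{b(\eta_{s'}(z))\,g_{s'}(z)^2}{2(1+g_{s'}(z))}\,ds'\Big)$$
is a nonnegative local martingale. Taking $\mu=-\lambda\in(-1,0)$ gives, for finitely supported $b$,
$$\mathbb E_\eta b(\eta_t(x))\le C_\lambda\exp\big(-\lambda P_t\eta(x)+C_\lambda G(t)\big).\tag{5}$$

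Next let $0<\mu\le1/(2\pi(\rho))$. Use both $\pm\mu$, the bounds $g-g^2\le\log(1+g)\le g$ for $|g|\le\frac12$, and the maximal inequality. This gives
$$|M_s-M_0|\le2\mu\big(\pi(\rho)M_0+Q_s\big)+2Y/\mu\quad\text{for all }s\le t-\rho,\qquad\mathbb P(Y>y)\le2e^{-y}.\tag{6}$$
For a deterministic initial state and $k\ge2$, taking $L^k$ norms and optimising over $\mu$ gives
$$\|M_s-M_0\|_k\le C\sqrt{k\big(\pi(t-s)M_0+\|Q_s\|_k\big)}+Ck\,\pi(t-s).\tag{7}$$

The next lemma uses the convex comparison method of [CFG] and [B]. Let $q_t(\theta)=\mathbb P(\eta_t(0)>0)$ for the Poisson initial law of intensity $\theta$.

**Lemma 1.** *Increasing $b$ does not increase $\mathbb P(\eta_t(0)>0)$, and $q_t(\theta)$ is nonincreasing in $t$. If $\sup_x\mathbb E\eta_0(x)\le\theta$, then*
$$\mathbb P(\eta_{t+r}(0)>0)\le q_r(\theta)+\theta\,e(r,t),$$
*where $e(r,t)\to0$ as $t\to\infty$. If $p$ has finite variance, then $e(r,t)\le C(r/t)^{1/4}$ for $1\le r\le t$.*

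*Proof.* Let $S_t$ be the semigroup. Call a bounded $F$ *convex* if $D_xD_yF\ge0$ for all $x,y$. An example is $\mathbf 1\{\eta(0)=0\}$.

Differencing the backward equation shows that $\psi_t(\eta,x,y)=D_xD_yS_tF(\eta)$ solves
$$\partial_t\psi=\mathcal A\psi+\tfrac12\mathbf 1_{x=y}\,\Delta^2b(\eta(x))\,\psi .$$
Here $\mathcal A$ generates a nonexplosive chain in which $x$, $y$ and all particles walk independently. Births at $z$ occur at rate $\frac12b(\eta(z)+\mathbf 1_{z=x}+\mathbf 1_{z=y})$ and deaths at rate $\frac12b(\eta(z))$. The potential is bounded, so the Feynman–Kac formula shows that $S_t$ preserves convexity.

By Duhamel's formula, expectations of convex functions therefore increase with $b$, and $S_{t+r}F\ge S_t^0S_rF$. Poisson laws are invariant under $S^0$, so the first two claims follow.

Put $\Phi(\eta)=\mathbb P_\eta(\eta_r(0)>0)$. We have shown that $\mathbb P(\eta_{t+r}(0)>0)\le\mathbb ES_t^0\Phi(\eta_0)$. Also $D_xD_y\Phi\le0$, so $q_r$ is concave. By (1), $0\le D_x\Phi\le p_r(-x)$, and hence $|D_xD_y\Phi|\le p_r(-x)\wedge p_r(-y)$.

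Replace the initial particles, one at a time, by Poisson(1) numbers of independent copies. Each replacement preserves the mean, so it costs at most the supremum of the corresponding second difference. For any finite set $B$, the total change in $\mathbb ES_t^0\Phi$ is at most
$$\theta\sum_{x,y,z}p_t(x-z)p_t(y-z)\,\big(p_r(-x)\wedge p_r(-y)\big)\le\theta\big(|B|\pi(t)+p_r(B^c)\big).$$

The field at time $t$ is now conditionally Poisson with intensity $P_t\eta_0$. Replacing this intensity by the constant $P_{t+r}\eta_0(0)$ costs at most
$$\theta\sum_{x,y}p_r(x)p_r(y)\,\|p_t(\cdot+x-y)-p_t\|_1 .$$
Jensen's inequality bounds what remains by $q_r(\theta)$. Both errors can be made to vanish as $t\to\infty$. For finite variance, take for $B$ the ball of radius $(rt)^{1/4}$ about the mean of $p_r$. ∎

## 3. Extinction and equilibria

**Lemma 2.** *Let $b$ be bounded and $G(\infty)=\infty$. Fix $\alpha\in(0,1]$. For each $T$, take a shift-invariant initial law of intensity at most $\theta$. Suppose that $\mathbb EV_t(\eta_0)\le G(T)^{1-\alpha+o(1)}$ uniformly for $t\in[T/4,2T]$.*

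*Let $\tau$ be an independent uniform time in $[T/2,T]$, and put $\Lambda=\log G(T)$. Then, for $\rho\le T/4$ and fixed $\varepsilon>0$,*
$$\mathbb Eb(\eta_\tau(0))+\frac{\mathbb EV_\rho(\eta_{\tau-\rho})}{G(\rho)}\le G(T)^{-\alpha+o(1)},\tag{8}$$
$$\mathbb P\big(1\le\eta_\tau(0)\le(\alpha-2\varepsilon)\Lambda\big)=O(\Lambda^{-2}).\tag{9}$$

*Proof.* Put $\bar b(s)=\mathbb Eb(\eta_s(0))$. Since $\mathbb EV_t(\eta_0)=\int_0^tG'(t-s)\bar b(s)\,ds$, we have
$$G(T)\int_{T/4}^T\bar b(s)\,ds\le\int_{T/4}^{2T}\mathbb EV_t(\eta_0)\,dt .$$
Each term on the left of (8) is at most $\frac2T\int_{T/4}^T\bar b$. This proves (8).

Take $\rho=\Lambda^6$ and $m=P_\rho\eta_{\tau-\rho}(0)$, so that $\pi(\rho)\le C\Lambda^{-3}$. By (4) and (8),
$$\mathbb P\big(\Lambda^{-2}\le m\le(\alpha-\varepsilon)\Lambda\big)\le G(T)^{-\varepsilon+o(1)} .$$
Markov's inequality gives $\mathbb P(\eta_\tau(0)\ge1,\ m<\Lambda^{-2})\le\Lambda^{-2}$. Finally, (3) and (8) give $\mathbb E(\eta_\tau(0)-m)^2\le\theta+o(1)$. Chebyshev's inequality completes the proof of (9). ∎

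**Proof of Theorem 2.** By Lemma 1, we may assume that $b$ is bounded and the initial law is Poisson. Put $X=\eta_t(0)-P_t\eta_0(0)$. Then $\mathbb E|X|\le2\theta$, and (7) gives $\mathbb EX^4\le CG(t)^2$ for $t\ge1$. By (3) and Hölder's inequality,
$$\mathbb EV_t(\eta_0)\le\mathbb EX^2\le CG(t)^{2/3}.$$
So Lemma 2 applies with $\alpha=1/3$. Together with Markov's inequality, it gives $q_T(\theta)\le\mathbb P(\eta_\tau(0)>0)=O(1/\log G(T))$. ∎

**Proof of Theorem 3.** Start from the equilibrium. Put $m=P_t\eta_0(0)$ and $\bar b=\mathbb Eb(\eta_0(0))$.

On $\{m>G(t)\}$, the conditional variance of $\eta_t(0)$ is at most $Cm$. On that event, $\eta_t(0)\ge G(t)/2$ with conditional probability tending to one. The law of $\eta_t(0)$ is fixed, so $\mathbb P(m>G(t))\to0$.

The variables
$$X_t=G(t)^{-1/2}\,(\eta_t(0)-m)\,\mathbf 1\{m\le G(t)\}$$
are centred, and bounded in $L^4$ by (7). Their positive parts tend to zero in probability. Hence $\mathbb E|X_t|=2\mathbb E(X_t)_+\to0$, and then $\mathbb EX_t^2\to0$. By (3),
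$$\bar b=\frac{\mathbb EV_t(\eta_0)}{G(t)}\le\mathbb EX_t^2+\|b\|_\infty\mathbb P(m>G(t))\to0 .$$
Thus $\bar b=0$, and (4) forces $m\le j\pi(t)$ almost surely. So $\mathbb E\eta_0(0)=\mathbb Em\le j\pi(t)\to0$. ∎

## 4. Branching is negligible above the height $H$

From now on $b$ has finite support. Let $N\mathbf 1$ be the configuration with $N$ particles at every site.

**Proposition 3.** *In cases (I) and (II), for every $\varepsilon>0$, we have $V_T(N\mathbf 1)\to0$ as $T\to\infty$, uniformly in $N\ge(1+\varepsilon)H(T)$.*

*Proof in case (I).* Here $G(T)\asymp\sqrt T$, so $G(T)\le e^{(1-3\delta)N}$ for some $\delta>0$ and all large $T$.

Put $\rho=\sqrt N$. Define a modified process $\zeta$, started from $N\mathbf 1$, by switching off branching at $(s,x)$ whenever $s\ge\rho$ and $P_\rho\zeta_{s-\rho}(x)<(1-\delta)N$. It is constructed successively on time intervals of length $\rho$. The bounds (5) and (6) hold for $\zeta$, with $Q$ defined by the actual branching rates.

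By (5), the conditional mean of the actual rate at $(s,x)$, given $\mathcal F_{(s-\rho)_+}$, is at most $e^{-(1-2\delta)N}$. Fix a target $(t,x)$ with $\rho\le t\le T$. After any stopping time, $Q$ gains at most $\|b\|_\infty\rho$ in the next $\rho$ time units. Its conditional expected gain afterwards is at most $G(T)e^{-(1-2\delta)N}\le e^{-\delta N}$. Iterating Markov's inequality, as in Khas'minskii's lemma, gives
$$\mathbb P\big(Q_t\ge k(1+\|b\|_\infty\rho)\big)\le e^{-k\delta N}.$$

Fix $k$, and apply (6) with $\mu=4k$ on the event $Y\le k\delta N$. For large $N$, we get $|M_{t-\rho}-N|\le\delta N$ outside an event of probability $3e^{-k\delta N}$. This bounds the probability that branching is switched off at $(t,x)$.

Couple $\zeta$ with the true process as in (1). Switching off adds a drift of at most $\|b\|_\infty$ to $|\eta(x)-\zeta(x)|$. Hence $\mathbb E|\eta_t(x)-\zeta_t(x)|\le CTe^{-k\delta N}$, and
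$$V_T(N\mathbf 1)\le G(T)\big(e^{-(1-2\delta)N}+CTe^{-k\delta N}\big).$$
Since $N\ge\frac12\log T$, this tends to zero if $k$ is large. ∎

## 5. The plane

Assume (II). Fourier inversion gives the standard estimates, for $t\ge1$ and $|e|=1$,
$$p_t(x)+\sqrt t\,|p_t(x+e)-p_t(x)|\le\frac Ct\,e^{-|x|/(C\sqrt t)},\qquad|\partial_tp_t(x)|\le\frac C{t^2},\qquad tG'(t)\to c_0>0 .$$

### 5.1 Scales and fluctuations

To a large time $r$, associate
$$n=\log r,\qquad\ell=\log n,\qquad L=e^{\ell^2},\qquad r'=r/L,\qquad w_r(x)=1+|x|/\sqrt r .$$
At another scale $\rho$ we write $\ell(\rho)$ and $\rho'$. A quantity is *negligible* if it is $O(n^{-k})$ for every $k$. Negative powers of $L$ are negligible. We write $X\lesssim Y$ for $X\le C\ell^CY$.

The density and the oscillation of $\eta$ at scale $r$ are
$$m=m_r(\eta)=P_r\eta(0),\qquad\mathsf o=\mathsf o_r(\eta)=\sup_x\frac{|P_{r'}\eta(x)-m|}{w_r(x)} .$$
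Call $\eta$ *$r$-tame* if $\mathsf o\le n$. We omit $r$ when the scale is clear.

For $2r'\le s\le2r$, write $P_s\eta-m=P_{s-r'}(P_{r'}\eta-m)$. The kernel estimates give
$$|P_s\eta(y)-m|\le C\mathsf o\,w_r(y),\qquad|P_s\eta(y+x)-P_s\eta(y)|\le C\mathsf o\,w_r(y)\frac{|x|}{\sqrt s}.\tag{10}$$
In particular, $\mathsf o_\rho((P_s\eta)^y)\le C\mathsf o\,w_r(y)\sqrt{\rho/s}$.

If $\eta$ is tame and $m\ge n^3$, then $V_r(\eta)$ is negligible. Indeed, (5) and (10) handle the region $s\ge2r'$, $|z|\le\ell^2\sqrt r$, and its complement has negligible $K$-mass. So we will only need to treat $m\le n^3$.

For the process started from $\eta$, put
$$\xi_{s,\sigma}=P_\sigma\eta_s-P_{s+\sigma}\eta .$$
Thus $\xi_{s,\sigma}(x)=M_s-M_0$ for the target $(s+\sigma,x)$.

**Lemma 4.** *Let $\rho$ be large and $k\ge\ell(\rho)^2$. Suppose that $\|\xi_{s,\rho'/2}(y+x)\|_k\le\nu\,w_\rho(x)^{1/2}$ for all $x$. Then, with probability at least $1-e^{-k}$,*
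$$\mathsf o_\rho(\eta_s^y)\le\mathsf o_\rho((P_s\eta)^y)+C\nu .$$

*Proof.* We have $\xi_{s,\rho'}=P_{\rho'/2}\xi_{s,\rho'/2}$ and $w_\rho(z)\le w_\rho(x)w_\rho(x-z)$. Hölder's inequality gives
$$\sup_x\frac{|\xi_{s,\rho'}(y+x)|}{w_\rho(x)}\le C\Big(\frac1{\rho'}\sum_z\frac{|\xi_{s,\rho'/2}(y+z)|^k}{w_\rho(z)^k}\Big)^{1/k}.$$
The right side has $L^k$ norm at most $C\nu(\rho/\rho')^{1/k}\le C\nu$. The two oscillations differ by at most a constant times the left side. Now apply Markov's inequality. ∎

It follows that tameness passes to smaller scales. There is $c_1>0$ with the following property. If $\eta$ is $r$-tame, $m\le n^3$, $s\in[2r',r]$, $\rho\ge rL^{-6}$ and $w_r(y)\sqrt{\rho/s}\le c_1$, then
$$\mathbb P_\eta(\eta_s^y\text{ is not }\rho\text{-tame})\le e^{-n^{3/2}}.\tag{11}$$
To see this, note that $Q_s\le C\ell^2$ for the relevant targets. By (7) and (10), Lemma 4 applies with $k=n^{3/2}$ and $\nu=Cn^{3/4}\ell$. The deterministic term is at most $n/2$ if $c_1$ is small.

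We can also express the mean of $Q$ through $V$ at a smaller scale. For any initial state, any target $(s+\sigma,x)$ and $1\le\rho\le\sigma$,
$$\mathbb EQ_s=\mathbb E\,\Xi+O\big(\sqrt{\rho/\sigma}\big),\qquad\Xi=\frac1{G(\rho)}\int_0^s\sum_zK(s',z)\,V_\rho(\eta^z_{s'})\,ds' .\tag{12}$$
Indeed, $\mathbb EV_\rho(\eta_{s'}^z)/G(\rho)$ is the average of $\mathbb Eb(\eta_{s'+U}(z+Z))$ over a random shift with $0\le U\le\rho$ and $\mathbb E|Z|\le C\sqrt\rho$. By the kernel estimates, shifting $K\mathbf 1_{[0,s]}$ by $(U,Z)$ changes it in $L^1$ by at most $C(U/\sigma+|Z|/\sqrt\sigma)$.

**Lemma 5.** *Let $h\ge1$, and let $\bar v$ be a $C$-Lipschitz function with $n^{-2/5}\le\bar v\le C$. Suppose that $V_\rho(\zeta)\le h^2\bar v(m_\rho(\zeta)/h)$ for all $\rho\in[rL^{-6},r']$ and all $\rho$-tame $\zeta$. Let $\eta$ be $r$-tame with $m\le n^3$, and put*
$$\nu^2=n^{-1}\min\{1,\ \bar v(m/h)+\mathsf o/h\}.$$

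*(a) For $s\in[rL^{-1/3},r]$, $\sigma\in[rL^{-4},r']$, $k=\ell^2$ and the target $(s+\sigma,x)$,*
$$\|Q_s\|_k+\|\xi_{s,\sigma}(x)\|_k^2\lesssim h^2\nu^2w_r(x).$$

*(b) Let $(s,y,\rho)=(r-r',0,r')$, or let $s\in[rL^{-1/3},r]$, $|y|\le\ell^2\sqrt r$ and $\rho=r'/L$. Outside an event of negligible probability, $\eta_s^y$ is $\rho$-tame and*
$$\mathsf o_\rho(\eta_s^y)\lesssim h\nu,\qquad|m_\rho(\eta_s^y)-m|\lesssim h\nu+\mathsf o .$$
*In the first case the term $\mathsf o$ can be omitted.*

*Proof.* Use (12) with $\rho=\sigma/L$, and put $\Xi'=\Xi+CL^{-1/2}$. Applying (12) from the time at which $Q$ reaches a level $a$ gives
$$\mathbb E(Q_s-a)_+\le\mathbb E[\Xi';\,Q_s\ge a].$$
Integrate against $a^{k-2}\,da$ and use Hölder's inequality. This yields Garsia's inequality $\|Q_s\|_k\le k\|\Xi'\|_k$.

We bound $\|\Xi\|_k$ by Minkowski's inequality. We have $G(\rho)\asymp n$ and $\int_0^s\sum_zK(s',z)w_r(z)\,ds'\lesssim w_r(x)$. For $s'\ge2r'$,
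$$\|V_\rho(\eta_{s'}^z)\|_k\le h^2\big\|\bar v\big(m_\rho(\eta^z_{s'})/h\big)\big\|_k+(\text{negligible})\,w_r(z).\tag{13}$$
This follows from (11) when $w_r(z)\le c_1\sqrt L$, and from $V_\rho\le Cn$ otherwise.

First let $s\ge rL^{-2/3}$ and $\sigma\ge rL^{-5}$. The times $s'\le2r'$ carry negligible $K$-mass. Using $\bar v\le C$ in (13), and then (7), we obtain (a) on this larger range with $1/n$ in place of $\nu^2$.

Now take $s,\sigma$ as in (a). The times $s'\le rL^{-2/3}$ carry negligible $K$-mass. For later times, the first step gives $\|\xi_{s',\rho}(z)\|_k\lesssim hn^{-1/2}w_r(z)$. By (10) and $\bar v\ge n^{-2/5}$,
$$\big\|\bar v\big(m_\rho(\eta^z_{s'})/h\big)\big\|_k\lesssim\big(\bar v(m/h)+\mathsf o/h\big)\,w_r(z).$$
Inserting this in (13) and using (7) proves (a).

Part (b) follows from (a), Lemma 4, (10), (11) and Markov's inequality. In its first case, $m_\rho(\eta_s)-m=\xi_{s,\rho}(0)$ exactly. ∎

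### 5.2 A comparison principle

Fix $c\in(0,\frac1{100}]$ and $C_0\ge1$. Let $h\ge1$ and $\ell_0+1\le\ell_1\le C_0\ell_0$. Let $v(\ell,u)$ be smooth on $[\ell_0,\ell_1]\times[0,\infty)$, with
$$|v|,\ |\partial_\ell v|,\ |\partial_uv|\le C_0,\qquad|\partial_u^2v|\le n^{C_0},\qquad\text{where }n=e^\ell .$$
Put $J=1+\frac12\partial_u^2v$.

We treat an upper case $(+)$, in which $\bar v=v+n^{-2/5}$, and a lower case $(-)$, in which $\bar v=C_0$. Put $\omega=n^{c-1/2}\sqrt{\bar v}$. At a point $(\ell,u)$ with $\ell\ge\ell_0+1$, infima and suprema below are taken over the box
$$\mathcal N=[\ell-n^{-9/10},\ell]\times\{\tilde u\ge0:|\tilde u-u|\le n^c\omega\}.$$

**Condition $(+)$.** We have $v\ge n^{-1}$, and at every such point
$$\inf\partial_\ell v\ge(1+c)\,\sup v\ \sup J_++n^{-C_0}.$$

**Condition $(-)$.** We have $h\le C_0\ell_0$, and $v\le0$ for $u\ge C_0$. Tame configurations satisfy $V_r\le C_0h^2$ for $\ell\in[\ell_0,\ell_1]$. At every such point with $v>0$, we have $\inf J\ge0$ and
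$$\sup\partial_\ell v\le(1-c)\,(\inf v)_+\inf J-n^{-C_0}.$$

**Proposition 6.** *Assume Condition $(\pm)$, with $\ell_0$ large depending only on $b,p,c,C_0$. Put*
$$\mathcal D_r(\eta)=\pm\big(h^{-2}V_r(\eta)-v(\ell,m/h)\big).$$
*If $\mathcal D_r\le0$ on tame configurations for $\ell\in[\ell_0,\ell_0+1]$, then $\mathcal D_r\le n^{c-1/2}$ on tame configurations for $\ell\in[\ell_0,\ell_1]$.*

*Proof.* Write $u=m/h$. Call a tame $\eta$ *flat* if $\mathsf o\le h\,\omega(\ell,u)$. We prove the stronger statement
$$\mathcal D_r(\eta)\le0\ \text{ for flat }\eta,\qquad\mathcal D_r(\eta)\le\min\{\mathsf o/h,\ n^{c-1/2}\}\ \text{ for tame }\eta .\tag{14}$$
It holds for $\ell\le\ell_0+1$. For larger $r$, assume inductively that it holds at all scales in $[rL^{-6},r']$.

If $m\ge n^3$, then (14) is immediate: in case $(+)$, $V_r$ is negligible, and in case $(-)$, $v\le0$. Otherwise Lemma 5 applies with $\bar v(\ell,\cdot)$. For the target $(r,0)$, write $Q=Q_{r-r'}$, $M=M_{r-r'}$ and $\ell'=\ell(r')$. Then $\ell-\ell'\sim\ell^2/n$, and the Markov property gives
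$$V_r(\eta)=\mathbb EQ+\mathbb EV_{r'}(\eta_{r-r'}).\tag{15}$$
Events of negligible probability contribute negligibly, because $V\le Cn$.

*Suppose $\eta$ is not flat.* Lemma 5, (15) and the induction hypothesis give $\mathcal D_r(\eta)\lesssim\nu$. We have $\nu\le n^{-1/2}$. Since $\mathsf o/h>\omega\ge n^{-7/10}$, we also have
$$\nu\le n^{-c}\omega+\sqrt{\mathsf o/(hn)}\le2n^{-c}\,\mathsf o/h .$$
This proves (14).

*Suppose $\eta$ is flat.* Since $n^c\omega=o(\bar v)$, we have $\nu\le2n^{-c}\omega$, and $\omega$ varies by a factor $1+o(1)$ on $\mathcal N$. So, outside events of negligible probability, the configurations in Lemma 5(b) are flat at their own scales, and their parameters lie in $\mathcal N$.

Apply (12) with $\rho=r'/L$, and note that $(G(r)-G(r'))/G(\rho)\sim\ell-\ell'$. The region not covered by Lemma 5(b) has negligible $K$-mass. Up to negligible errors, the induction hypothesis gives
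$$h^{-2}\mathbb EQ\le(1+o(1))(\ell-\ell')\sup v\quad\text{in case }(+),$$
$$h^{-2}\mathbb EQ\ge(1-o(1))(\ell-\ell')(\inf v)_+\quad\text{in case }(-).$$

It also bounds the last term of (15), in the required direction, by $h^2\mathbb Ev(\ell',M/h)$. We have $\mathbb EM=m$, and by (3), $\mathbb E(M-m)^2-\mathbb EQ$ is negligible. Expand $v(\ell',\cdot)$ to second order. The remainder on $\{|M/h-u|>n^c\omega\}$ is negligible, by Lemma 5(a) and the Cauchy–Schwarz inequality. Thus, up to negligible errors,
$$h^{-2}V_r(\eta)\le v(\ell',u)+h^{-2}\mathbb EQ\ \sup J_+\quad\text{in case }(+),$$
$$h^{-2}V_r(\eta)\ge v(\ell',u)+h^{-2}\mathbb EQ\ \inf J\quad\text{in case }(-).$$
Condition $(\pm)$ now gives $\mathcal D_r(\eta)\le0$, since the slack $(\ell-\ell')n^{-C_0}$ absorbs the negligible errors. ∎

### 5.3 The front profile

Let $f$ be a fixed negative power of $n_0=e^{\ell_0}$. Put $y_0=\ell_0^{-1/4}$, and define $W$ on $\mathbb R$ by
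$$W'=\kappa\log(W/f),\qquad W(0)=2f,\qquad\kappa=\frac{1\pm\ell_0^{-1/2}}{\log(1/f)} .$$
As $\ell_0\to\infty$, the following hold uniformly for $y$ bounded above.

- **(W1)** $W>f$, $0<W'\le1+o(1)$ and $WW''=\kappa W'$. Hence $W,W',W''$ change by factors $1+o(1)$ when $y$ changes by $o(W)$.
- **(W2)** $W(y)=(1+o(1))y_++O(1/\ell_0)$.
- **(W3)** For $y\le-y_0/2$, the quantities $W-f$, $W'$ and $W''$ are negligible, even after multiplication by $1+|y|$.

For (W2), write $y=\int_{2f}^Wdw/(\kappa\log(w/f))$. The integrand is $O(\ell_0)$ throughout, and is $1+o(1)$ for $\ell_0^{-2}\le w\le C$. Then (W1) follows from the equation. For (W3), note that $(\log W')'=\kappa/W\ge\kappa/(2f)$ when $y\le0$.

We will substitute $y=x(R-x)$, for which
$$1+\tfrac12\partial_x^2W(y)=1-W'+\tfrac12W''\,(R^2-4y),\qquad R^2-4y\ge0 .\tag{16}$$

### 5.4 The upper bound

For a fixed $\varepsilon\in(0,1)$, let $\mathrm U(r,A)$ be the following statement: with $h=A\ell$, every $r$-tame $\eta$ satisfies
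$$V_r(\eta)\le(m+\varepsilon h)(h-m)_++h^2n^{-1/4}.$$
It becomes weaker as $A$ increases. For large $r$ it is trivially true if $h\ge n$, because $V_r\le Cn$.

Ahead of the front, this bound improves itself.

**Lemma 7.** *Let $A\ge1$ and $h=A\ell$. Assume $\mathrm U(\rho,A)$ whenever $\sqrt h\le\log\rho\le n$. If $\eta$ is $r$-tame and $m\ge(1+\varepsilon)h$, then*
$$V_r(\eta)\lesssim h^2/n+n^{1-A}.$$
*The constants, and the required size of $r$, do not depend on $A$.*

*Proof.* We may assume $h\le n$ and $m\le n^3$. Lemma 5 with constant $\bar v$ shows that the first term of (15) is $\lesssim h^2/n$. For the second term it suffices to prove
$$\mathbb Eb(\eta_t(y))\le Cn^{-A}+Cn^{-2}\qquad\text{for }t\in[r-r',r],\ |y|\le n\sqrt{r'} .\tag{17}$$
Use the target $(t,y)$. By (10), $M_0=m+O(1)$.

Fix a small $\delta>0$ and a constant $K_0\ge2+4/c_1^2$. Put $\rho_i=tK_0^{-i}$ and $s_i=t-\rho_i$. Let $I$ be the last index with $\log\rho_I\ge\delta m$, or $0$ if there is none. Call $i\in\{1,\dots,I\}$ *good* if $\eta_{s_i}^y$ is $\rho_i$-tame and $|M_{s_i}-m|\le\varepsilon m/3$.

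We claim that all indices are good with probability $1-O(n^{-2})$. Assume $I\ge1$. Let $i^*$ be the first bad index, or $I$ if there is none.

At a good index the density is at most $2m\le(\log\rho_i)^3$, so (11) applies to the next step. It also applies to the first step, from $\eta$. Hence tameness fails at $i^*$ with probability at most $\sum_{i\le I}\exp(-(\log\rho_i)^{3/2})$. This is negligible, since $\log\rho_I\ge\delta\ell$.

At a good index we have $M_{s_i}\ge h$, so $\mathrm U(\rho_i,A)$ gives
$$\mathbb E[Q_t-Q_{s_i}\mid\mathcal F_{s_i}]\le A^2\ell(\rho_i)^2(\log\rho_i)^{-1/4}\le\epsilon_rA^2,$$
where $\epsilon_r\to0$ independently of $A$ and $i$. Each step increases $Q$ by at most a constant $C_1$. Restart at the first index at which $Q$ has gained more than $A^2$, and iterate Markov's inequality:
$$\mathbb P\big(Q_{s_{i^*}}>C_1+k(A^2+C_1)\big)\le\epsilon_r^k .$$

Put $B=30/\varepsilon$. Taking $k$ to be a small multiple of $\ell$ shows that $Q_{s_{i^*}}\le A^2\ell/B^2$ outside an event of negligible probability. Apply (6) with $\rho=\rho_I$ and $\mu=B/A$, on the event $Y\le2\ell$. With probability $1-O(n^{-2})$,
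$$|M_{s_{i^*}}-M_0|\le2B+6h/B\le\varepsilon m/4 .$$
Thus $i^*$ is good, which proves the claim.

Finally, apply (5) from time $s_I$. Since $G(\rho_I)\le C(\delta m+1)$,
$$\mathbb Eb(\eta_t(y))\le C_\lambda\exp\big(-\lambda(1-\varepsilon/3)m+C_\lambda\delta m\big)+Cn^{-2}.$$
Choose $\lambda$ close to $1$, and then $\delta$ small. The exponent is then at most $-m/(1+\varepsilon)\le-A\ell$, which gives (17). ∎

**Proposition 8.** *For every $A_*>3/2$ there is $\varepsilon>0$ such that $\mathrm U(r,A_*)$ holds for all large $r$.*

Constant configurations are tame, so this proves Proposition 3 in case (II).

*Proof.* Choose $\alpha$ and $\beta$ with $\frac12<\alpha<\min\{\frac35,A_*-1\}$ and $\frac1{2\alpha}<\beta<1$. Then choose $\gamma\le\frac14$ and $\varepsilon$ small, and $\vartheta<1$, so that
$$2\beta(\alpha-2\gamma)>1,\qquad(1+3\varepsilon)e^{\beta\gamma}<\vartheta(1+\gamma).$$

**Claim.** *There is $r_0$ such that the following holds for all $A\ge A_*$ and $r_1\ge r_0$. Write $\ell_1=\ell(r_1)=(1+\gamma)\ell_0$. If $\mathrm U(\rho,A)$ holds whenever $\log\rho\ge\sqrt{A\ell_0}$ and $\ell(\rho)\le\ell_0+1$, then $\mathrm U(r_1,\vartheta A)$ holds.*

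The claim implies the proposition. First take $A\ge\max\{A_*,\log^2r_0\}$. The hypothesis then involves only $\rho\in[r_0,r_1/2]$, so induction gives $\mathrm U(r,A)$ for all $r\ge r_0$. Next, whenever $A\ge A_*$ and $\mathrm U(r,A)$ holds for all large $r$, so does $\mathrm U(r,\vartheta A)$. Finitely many such steps give $\mathrm U(r,A_*)$.

To prove the claim, take $h=A(\ell_0+1)$, $f=n_0^{-\alpha+2\gamma}$ and the plus sign in $\kappa$. Define
$$x=u+\varepsilon,\qquad R=(1+3\varepsilon)e^{\beta(\ell-\ell_0)/\ell_0},\qquad y=x(R-x),$$
$$g=n_0^{-\alpha}e^{2(\ell-\ell_0)}\le f,\qquad v=W(y)-f+g .$$
The bounds on $v$ and its derivatives required in §5.2 follow from (W1)–(W3).

*Initial comparison.* Let $\ell\le\ell_0+1$, and let $\eta$ be tame. The statement $\mathrm U(r,A)$ holds, by hypothesis or trivially. If $u\le1+\varepsilon$, then $y\ge(u+\varepsilon)(1-u)_++\varepsilon^2$, so $V_r\le h^2v$ by (W2). If $u\ge1+\varepsilon$, Lemma 7 gives $V_r\le h^2n_0^{-\alpha}\le h^2v$.

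*Condition $(+)$.* We have $n^{-3/5}\le v\le W$, so both sides of the box $\mathcal N$ have length $o(v)$. Also
$$\partial_\ell v=2g+\beta RxW'/\ell_0 .$$
There are three regions.

- If $y\le-y_0$, then (W3) gives $v=(1+o(1))g$ and $J=1+o(1)$ on $\mathcal N$. The term $2g$ suffices.
- If $y\ge y_0$, then (W2) gives $W'\ge1+\frac12\ell_0^{-1/2}$ and $W''=O(\ell_0^{-3/4})$ on $\mathcal N$. So $J<0$ by (16), and the condition holds.
- If $|y|\le y_0$, then $x=R+o(1)$. We have $W'<1$ only where $W<w_1:=fe^{1/\kappa}$, and $w_1\le e^{-\sqrt{\ell_0}/C}$. Where $W\le2w_1$, we have $W-f\le WW'/\kappa=o(\kappa W')$. Therefore (W1) and (16) give
$$\sup v\ \sup J_+\le(1+o(1))\big(g+\tfrac12\kappa R^2W'\big),\qquad\inf\partial_\ell v\ge(1-o(1))\big(2g+\beta R^2W'/\ell_0\big).$$
Since $\kappa\ell_0\to1/(\alpha-2\gamma)<2\beta$, the condition holds for small $c$.

Proposition 6 now gives $h^{-2}V_{r_1}\le v+n^{c-1/2}$ at $\ell=\ell_1$. There we have
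$$v\le(u+\varepsilon)(R-u)_++2f,$$
by (W2) when $x\le R+\varepsilon/2$ and by (W3) otherwise. Since $f\le n^{-2/5}$ and $h\le hR\le\vartheta A\ell_1$, the statement $\mathrm U(r_1,\vartheta A)$ follows. No threshold in this argument depends on $A$. ∎

### 5.5 The lower bound

Let $\mathrm L(A)$ be the statement that, uniformly over $r$-tame $\eta$ as $r\to\infty$,
$$V_r(\eta)\ge m(A\ell-m)-o(\ell^2).$$

**Proposition 9.** *$\mathrm L(3/2)$ holds.*

*Proof.* The set of $A\ge0$ for which $\mathrm L(A)$ holds is a closed interval. It therefore suffices to prove $\mathrm L(A)$ for $A<1$, and to show that each $A\in[1,\frac32)$ in this set can be increased. Proposition 8 gives $V_r\le C\ell^2$ on tame configurations, as Condition $(-)$ requires.

**Step 1: a starting bound.** Let $\eta$ be tame with $1\le m\le n^3$. For $t\in[r-1,r]$, (10) gives $P_t\eta(0)=m+o(1)$. The inequality $p_{s+s'}\ge e^{-s'}p_s$ gives $V_t\le e^2V_r$ and $\int_{r-1}^r\mathbb Eb(\eta_t(0))\,dt\le e^2V_r$. Integrating (4) over $t\in[r-1,r]$ yields
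$$V_r(\eta)\ge C^{-1}e^{-m}.\tag{18}$$

**Step 2: logistic growth.** Fix $A>0$ and a small $\delta>0$. Take $\ell_0=\delta\ell_1$ and $h=A\ell_1$. Define
$$v=g(\ell)\,\phi\big(u(1-u)-\delta-\delta\ell/\ell_1\big),\qquad g'=(1-\delta)g(1-g),\qquad g(\ell_0)=e^{-h}.$$
Here $\phi$ is smooth and nondecreasing, equal to the identity on $[-1,\infty)$, and constant on $(-\infty,-2]$.

Where $v>0$ we have $\delta\le u\le1-\delta$, so (18) gives the initial comparison. On the box around such a point,
$$J=1-g,\qquad\partial_\ell v=(1-\delta)Jv-\delta g/\ell_1 .$$
Both $v$ and $g$ vary by $O(gn^{-2/5})$ on the box, and $g\ge n^{-A/\delta}$. So Condition $(-)$ holds for every $c\le\min\{\delta,\frac1{100}\}$. At $\ell=\ell_1$, Proposition 6 gives
$$h^{-2}V_r(\eta)\ge g\,\big(u(1-u)-2\delta\big)-n^{c-1/2},\qquad\frac g{1-g}\ge n^{(1-\delta)^2-A}.$$

If $A<1$, then $g\to1$ for small $\delta$. Letting $\delta\downarrow0$ gives $\mathrm L(A)$.

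We also obtain a bound at higher densities. Let $0<\alpha<\frac12$, and let $\mathcal I\subset(0,1+\alpha)$ be compact. Choose $A$ between $\max\mathcal I$ and $1+\alpha$, and then $\delta$ and $c$ small. For large $r$,
$$V_r(\eta)\ge\ell^3n^{-\alpha}\qquad\text{for all tame }\eta\text{ with }m/\ell\in\mathcal I .\tag{19}$$

**Step 3: the front advances.** Suppose $\mathrm L(A)$ holds, with $1\le A<\frac32$. Choose $\alpha,\beta,\gamma>0$ with
$$A-1<\alpha<\tfrac12,\qquad1<\beta<\frac1{2\alpha},\qquad Ae^{2\beta\gamma}<1+\alpha .$$
Take $\ell_1=(1+\gamma)\ell_0$, $h=A\ell_0$, $f=n_0^{-\alpha}$ and the minus sign in $\kappa$. For small $\delta>0$, define
$$x=u-\delta,\qquad R=(1-2\delta)e^{\beta(\ell-\ell_0)/\ell_0},\qquad y=x(R-x),$$
$$v=W(y)-2f\chi(u)-f^2(\ell-\ell_0).$$
Here $\chi$ is a smooth function with values in $[0,1]$. It equals $0$ on $[\delta/2,e^{\beta\gamma}]$ and $1$ outside $[\delta/4,e^{2\beta\gamma}]$.

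*Initial comparison.* For $\ell\le\ell_0+1$ and bounded $u$, we have $y=u(1-u)-\delta(1-\delta)+o(1)$. For $u\in[\delta/2,1-\delta/2]$, the comparison follows from $\mathrm L(A)$ and (W2). For other $u$, (W3) gives $v\le2f$, and $v\le0$ unless $u\in[\delta/4,e^{2\beta\gamma}]$. On that interval, (19) gives $h^{-2}V_r\ge2f$.

*Condition $(-)$.* Take $2c<\frac12-\alpha$, so that both sides of $\mathcal N$ have length $o(f)$. If $y\le-y_0$, then (W3) gives $J=1+o(1)$ and $\partial_\ell v\le-f^2/2$ on $\mathcal N$, which suffices.

If $y\ge-y_0$, then on $\mathcal N$ we have $\chi=0$, $v=(1+o(1))W$ and $1-W'\ge\frac12\ell_0^{-1/2}$. Hence
$$\inf v\ \inf J\ge(1-o(1))\tfrac12\kappa R^2W',\qquad\sup\partial_\ell v\le(1+o(1))\beta R^2W'/\ell_0-f^2 .$$
For $|y|\le y_0$, the first inequality comes from the term with $W''$ in (16). For $y\ge y_0$, it comes from $W(1-W')\ge\frac14\ell_0^{-3/4}\gg\kappa$. Since $\kappa\ell_0\to1/\alpha>2\beta$, the condition holds for small $c$.

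Proposition 6 and (W2) give $h^{-2}V_r\ge y_+-o(1)$ at $\ell=\ell_1$. Letting $\delta\downarrow0$ proves $\mathrm L\big(Ae^{\beta\gamma}/(1+\gamma)\big)$. This parameter exceeds $A$, because $\beta>1$. ∎

## 6. Proof of Theorem 1

Write $H=H(T)$, and fix a small $\varepsilon>0$.

**There is no mass above height $H$.** Put $N=\lceil(1+\varepsilon)H\rceil$. Compare with the process started from $N\mathbf 1$, using (1) and then (2):
$$\mathbb E\big(\eta_T(0)-(1+2\varepsilon)H\big)_+\le\mathbb E(\eta_0(0)-N)_++\mathbb E^0_{N\mathbf 1}\big(\eta_T(0)-(1+2\varepsilon)H\big)_++V_T(N\mathbf 1).$$
The three terms tend to zero by integrability, the Chernoff bound and Proposition 3, respectively. Hence
$$\mathbb E\big(\eta_T(0)-(1+2\varepsilon)H\big)_+\to0 .\tag{20}$$

**Occupied sites are rare.** For this step, start from a Poisson field of intensity $\theta$, truncated at $N=\lceil2H\rceil$ particles per site. For $t\in[T/4,2T]$, monotonicity, (3) and Proposition 3 give
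$$\mathbb EV_t(\eta_0)\le\mathbb E\eta_t(0)^2\le N^2+N+V_t(N\mathbf 1)=O(H^2).$$
Since $H\asymp\log G(T)$, Lemma 2 applies with $\alpha=1$. We claim that
$$\mathbb P\big(1\le\eta_\tau(0)\le(1-3\varepsilon)H\big)=O(H^{-2}).\tag{21}$$
In case (I) this follows from (9), because $\log G(T)\sim H$.

In case (II), (9) covers the values up to $H/2$. Define $\rho$ by $\log\rho=(\log T)^{1-\varepsilon}$, and put $m=P_\rho\eta_{\tau-\rho}(0)$. By (8),
$$\mathbb EV_\rho(\eta_{\tau-\rho})\le(\log T)^{-\varepsilon+o(1)}.$$
By (7), Lemma 4 applies with $k=\ell(\rho)^2$ and $\nu=C\sqrt{k\log T}$. Its deterministic term is at most $N$. So $\eta_{\tau-\rho}$ is $\rho$-tame outside an event of probability $e^{-k}$.

If $\eta_{\tau-\rho}$ is tame and $m\in[\varepsilon H,(1-2\varepsilon)H]$, Proposition 9 gives $V_\rho(\eta_{\tau-\rho})\ge1$, because $\frac32\ell(\rho)=(1-\varepsilon)H$. Hence $m$ lies in this interval with probability $o(H^{-2})$. By (3), $\mathbb P(|\eta_\tau(0)-m|>\varepsilon H)=O(H^{-2})$. This proves (21).

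By (1), removing the truncation changes occupation probabilities by $o(1/H)$. Lemma 1, (21) and Markov's inequality now give
$$q_T(\theta)\le\frac\theta{(1-3\varepsilon)H}+o(1/H).$$

Return to the initial law of the theorem. Apply Lemma 1 with $r=T/\log^8T$ and $t=T-r$. Then $H(r)\sim H$ and $e(r,t)=O(\log^{-2}T)$. Since $\varepsilon$ is arbitrary,
$$\limsup_{T\to\infty}H\,\mathbb P(\eta_T(0)>0)\le\theta .\tag{22}$$

**Conclusion.** Put $X=\eta_T(0)$, so that $\mathbb EX=\theta$. Then
$$\mathbb E\big[|X-H|;\,X>0\big]=H\,\mathbb P(X>0)-\theta+2\,\mathbb E(X-H)_+ .$$
By (20) and (22), the upper limit of the right side is at most $4\varepsilon\theta$ for every $\varepsilon$. So the left side tends to zero.

It follows that $H\,\mathbb P(X>0)\to\theta$, and then that $\mathbb E[\,|X/H-1|\mid X>0]\to0$. The Palm statement follows from
$$\mathbb E\big[X;\,|X-H|>\varepsilon H\big]\le(1+1/\varepsilon)\,\mathbb E\big[|X-H|;\,X>0\big]\to0 .\qquad∎$$
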